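\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newenvironment{proof}{\par\noindent\textbf{\underline{Proof}}: }{\hfill$\blacksquare$\par\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\begin{document}
\title{Generic Non-Existence of the Detweiler--Whiting Green Function\\ on Smooth Space-Times}
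\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
Abstract: The Detweiler--Whiting Green function, which is symmetric and vanishes at timelike separation, is known to exist locally on analytic four-dimensional space-times. We prove that on a generic smooth space-time it exists on no open set, even as a distribution. The same holds for a generic spatially compact vacuum space-time without symmetry, for the scalar, Maxwell and linearized Einstein equations.\\
Résumé: On sait que la fonction de Green de Detweiler--Whiting existe localement sur les espaces-temps analytiques de dimension quatre. Nous montrons que, pour une métrique lisse générique, elle n'existe sur aucun ouvert. Il en va de même pour une solution générique, spatialement compacte et sans symétrie, des équations d'Einstein dans le vide.
\end{quote}

\noindent\rule{4cm}{0.4pt}
\medskip

Detweiler and Whiting introduced in 2003 (\cite{DW}) a Green function for wave equations on a curved space-time which is symmetric and vanishes when its arguments are timelike separated. It takes the place of the half-sum of the retarded and advanced Green functions used by Dirac in flat space (\cite{Dirac}). When the field it generates is removed from the retarded field of a small body, what is left solves the homogeneous equation and accounts for the whole self-force. This is now the usual formulation of the scalar, electromagnetic and gravitational self-force (\cite{PPV}), and Harte has based on it exact laws of motion for extended bodies (\cite{H08,H14}).

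The construction relies on the work of Hadamard (\cite{Had}). If $\Gamma$ is the squared geodesic distance, positive for timelike pairs, and $H$ is the Heaviside function, the sum of the retarded and advanced Green functions has the local form $U\delta(\Gamma)+VH(\Gamma)$. One subtracts the tail $V$ and sets
$$
G=\tfrac12\big(U\delta(\Gamma)-VH(-\Gamma)\big).
$$
For this, $V$ has to solve the wave equation in each variable also for \emph{spacelike} pairs. For an analytic metric the Hadamard series converges and provides such a function (\cite{Had,Fr}; see \cite{Mor} for its symmetry). For a smooth metric, $V$ is obtained from a characteristic Cauchy problem on the light cone (\cite{Fr}), and this defines it only inside the cone. Wald stresses that the series has then no reason to converge, and introduces $G$ only where $V$ is defined (\cite{Wald}). The local existence of $G$ in four dimensions is nevertheless commonly asserted (\cite{PPV}, and \cite{HTF}, section II D); the difficulties that have been pointed out concern large regions and odd dimensions (\cite{HFT,HTF}). To our knowledge, neither a proof nor a counterexample has been given for smooth four-dimensional metrics.

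We settle this question in the negative. We prove that no Green function with these properties exists, on any open set however small, in each of the following cases:
\begin{itemize}
\item for the scalar and Maxwell equations, when the metric belongs to a residual set of smooth Lorentzian metrics (theorem \ref{thmmetric});
\item for the scalar equation on any given space-time, when the potential belongs to a residual set of smooth functions (theorem \ref{thmmetric});
\item for the scalar, Maxwell and linearized Einstein equations, when the metric belongs to a residual subset of the smooth vacuum metrics without Killing fields on a spatially compact slab (theorem \ref{thmvacuum}).
\end{itemize}
The Green function is not assumed to have the Hadamard form, so that no other construction can succeed in its place.

The obstruction is a scattering process which can occur in one order only. We add to the coefficients two weak and rapidly oscillating gratings, which a beam of light meets one after the other. The first deflects part of a beam from a direction $\ell$ to a direction $\ell'$, and the second from $\ell'$ to $\ell''$. A beam can thus enter along $\ell$ and leave along $\ell''$, whereas the converse process is absent at the same order. Now the source of an incoming beam and the sink of an outgoing beam, if they are taken far enough, are timelike separated whenever the two directions differ. The support condition then forces a non-zero beam to have zero flux. In vacuum, each grating is produced by two gravitational waves crossing each other.

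The tools are classical. The beams are those of geometric optics (\cite{Lax}; see \cite{JMR} for resonant phases and \cite{CB69} for high-frequency gravitational waves). Disproving solvability by Baire's theorem and by asymptotic solutions goes back to Lewy and Hörmander (\cite{Lewy,Hor}).

There are three parts. The first contains the definition of the kernels and the calculus of oscillating functions. The obstruction is derived in the second, and applied to generic metrics and potentials. The third shows how to realize it within the solutions of the Einstein equations.

\tableofcontents

\bigskip
\noindent\textbf{Notations and conventions.}

\begin{enumerate}
\item Geometric notations:
\begin{itemize}
\item $(M,g)$: a $C^\infty$ Lorentzian manifold of dimension four and signature $(+,-,-,-)$;
\item $R_{ab}=R^c{}_{acb}=\partial_c\Gamma^c_{ab}-\dots$: the Ricci tensor;
\item $\langle h,f\rangle=\int g(h,f)\,\ud\mathrm{vol}_g$: the bilinear pairing of tensor fields;
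\item $\beta h=\dv h-\frac12\ud\tr h$, for a symmetric two-tensor $h$.
\end{itemize}
\item Wave operators, all of them real and formally self-adjoint:
\begin{itemize}
\item $\cS=\square_g+\kappa\,\mathrm{Scal}_g+q$ on functions, where $\square_g=\nabla^a\nabla_a$, $\kappa$ is a fixed real constant and $q$ is a smooth real function;
\item $\cM A_a=\nabla^b\nabla_bA_a-R_a{}^bA_b$: the Maxwell operator in Lorenz gauge; it satisfies $\cM\,\ud=\ud\,\square_g$ and $\dv\cM=\square_g\dv$;
\item $\cL h_{ab}=\nabla^c\nabla_ch_{ab}+2R_a{}^c{}_b{}^dh_{cd}$, when $\Ric(g)=0$: the linearized Einstein operator in Lorenz gauge; it satisfies $\beta\cL=\cM\beta$.
\end{itemize}
\item Flat model: $x=(u,v,y,z)\in\R^4$, $\eta=\ud u\,\ud v-\ud y^2-\ud z^2$, $\square=4\partial_u\partial_v-\partial_y^2-\partial_z^2$ and $\pi=\ud y^2-\ud z^2$.
\item Spaces of smooth tensor fields carry the topology of uniform convergence of all derivatives on compact sets. A set is residual if it contains a countable intersection of dense open sets.
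\end{enumerate}

\section{Analytic preliminaries}

\subsection{Detweiler--Whiting kernels}

In what follows, $P$ is one of the operators $\cS$, $\cM$, $\cL$.

\begin{definition}\label{defDW}
A Detweiler--Whiting kernel for $P$ on a non-empty open set $O$ is a bidistribution $G$ such that, for all smooth sections $h$, $f$ with compact support in $O$:
\begin{enumerate}
\item $G(Ph,f)=\langle h,f\rangle=G(h,Pf)$;
\item $G(h,f)=0$ if every point of $\supp h$ is joined to every point of $\supp f$ by a timelike curve in $O$.
\end{enumerate}
\end{definition}

\begin{remark}
The usual axioms (\cite{PPV,HTF}) ask for a Green function which is symmetric and vanishes at timelike separation. After normalization and restriction to a geodesically convex set, they imply definition \ref{defDW}. Symmetry is used only to get both equalities in the first condition.
\end{remark}

We need a quantitative version of this notion.

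\begin{definition}
Let $O$ be a ball of $\R^4$. A kernel of size $(m,\Lambda)$ on $O$ is a bilinear form which satisfies the two conditions above, with straight segments instead of curves in the second one, and
$$
|G(h,f)|\leq\Lambda\|h\|_{C^m}\|f\|_{C^m}.
$$
\end{definition}

A distribution has locally finite order. Hence a Detweiler--Whiting kernel restricts, on any relatively compact coordinate ball, to a kernel of size $(m,m)$ for some integer $m$.

\begin{lemma}\label{closed}
Let $O$ be a relatively compact coordinate ball. The set $\mathcal F_{O,m}$ of pairs $(g,q)$ for which $P$ has a kernel of size $(m,m)$ on $O$ is closed.
\end{lemma}
\begin{proof}
Let $(g_i,q_i)\to(g,q)$, with operators $P_i$ and kernels $G_i$. The $G_i$ are uniformly bounded bilinear forms on a separable normed space, so a subsequence converges pointwise to a form $G$ with the same bound. The first condition passes to the limit because $P_ih\to Ph$ in $C^m$. So does the second, because a compact family of segments which are timelike for $g$ remains timelike for $g_i$ when $i$ is large.
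\end{proof}

The flux of two solutions through the region where a real function $\theta$ varies is $\langle\overline\psi,[P,\theta]\phi\rangle$. It behaves well under operators which map solutions to solutions.

\begin{lemma}\label{flux}
Let $P$, $P'$ be wave operators and $D$ a real differential operator with $P'D=DP$. If $P\phi=0$, $P'\psi=0$ and $\supp\phi\cap\supp\ud\theta$ is compact, then
$$
\langle\overline\psi,[P',\theta]D\phi\rangle=\langle\overline{D^*\psi},[P,\theta]\phi\rangle.
$$
\end{lemma}
\begin{proof}
The commutator of $P'D=DP$ with $\theta$ gives
$$
[P',\theta]D=D[P,\theta]+[D,\theta]P-P'[D,\theta].
$$
We apply this to $\phi$, pair with $\overline\psi$ and integrate by parts.
\end{proof}

\subsection{Oscillating functions}

We consider smooth functions, possibly vector valued, on an open set of $\R^4$, which depend on a small parameter $\eps>0$. We write $a=O(\eps^s)$ if $a$ and each of its derivatives are $O(\eps^s)$ locally uniformly. The function $a$ is a \emph{symbol} if this holds for some real $s$, and is \emph{negligible} if it holds for all $s$. Equality up to a negligible function is denoted by $\equiv$. In this context, the support of $a$ is the complement of the largest open set on which it is negligible.

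\begin{lemma}\label{indep}
Let $\zeta$ run over a finite set of constant covectors and let the $a_\zeta$ be symbols. If $\sum a_\zeta e^{i\zeta\cdot x/\eps}\equiv0$, then each $a_\zeta$ is negligible.
\end{lemma}
\begin{proof}
Assume that all the $a_\zeta$ are $O(\eps^s)$. Let $\rho\in C_0^\infty(\R^4)$ have integral one and vanishing moments of orders $1$ to $2n$. Multiply the sum by $e^{-i\zeta_0\cdot x/\eps}$ and convolve it with $\eps^{-2}\rho(x/\sqrt\eps)$. The terms $\zeta\neq\zeta_0$ become negligible by integration by parts, and the remaining one becomes $a_{\zeta_0}+O(\eps^{s+n})$. The integer $n$ is arbitrary.
\end{proof}

Let $P_0=\square+\eps^2Q$, where $Q$ is a scalar or matrix differential operator of order two with coefficients $O(1)$. Let $\zeta\neq0$ be a constant covector, $\zeta^\sharp$ its dual vector for $\eta$, seen as a derivation, and $e=e^{i\zeta\cdot x/\eps}$.

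\begin{lemma}\label{onemode}
Let $f=O(\eps^s)$ on an open set $O$. Consider the equation $P_0(ae)\equiv fe$ for a symbol $a$, taken up to negligible functions.
\begin{enumerate}
\item If $\zeta$ is not null, it has a unique solution, and $a=-\eps^2f/\eta(\zeta,\zeta)+O(\eps^{s+3})$.
\item Let $\zeta$ be null, and let every point of $O$ be joined in $O$, by a segment parallel to $\zeta^\sharp$, to a given transverse hyperplane. There is a unique solution whose restriction to this hyperplane is a given symbol. If this symbol is $O(\eps^{s+1})$, then $a=O(\eps^{s+1})$ and $2i\zeta^\sharp a=\eps f+O(\eps^{s+2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have
$$
e^{-1}P_0(ae)=-\eps^{-2}\eta(\zeta,\zeta)a+2i\eps^{-1}\zeta^\sharp a+Q'a,
$$
where $Q'$ is a differential operator with coefficients $O(1)$. The leading term is inverted by a division in the first case, and by integration along $\zeta^\sharp$ in the second. This leaves an error which is smaller by a factor $\eps$. We iterate and take an asymptotic sum by Borel's lemma. Likewise, a solution $O(\eps^t)$ with negligible source and data is $O(\eps^{t+1})$, and hence is negligible.
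\end{proof}

\begin{remark}\label{local}
Uniqueness can be applied to subsets of $O$. Thus, in the first case, $\supp a\subset\supp f$. In the second, the support spreads only along $\zeta^\sharp$, starting from the supports of the source and of the data.
\end{remark}

\section{Derivation of the obstruction}

\subsection{Admissible families}

For integers $j$ and $k$, we set
$$
E_{j,k}=e^{i(ju+kv)/\eps},\qquad e_{j,k}=E_{j,k}\,e^{i\sqrt{24}\,y/\eps}.
$$
A \emph{train} is a finite sum $\sum a_{jk}E_{j,k}$ and a \emph{beam} is a finite sum $\sum a_{jk}e_{j,k}$, up to a negligible function, where the amplitudes $a_{jk}$ are symbols. By lemma \ref{indep} the amplitudes are well defined. The \emph{mode} $(j,k)$ is said to occur where $a_{jk}$ is not negligible.

The gratings will lie in the layers $-2\leq v\leq-1$ and $1\leq v\leq2$. These separate the three zones
$$
Z_-=\{v<-2\},\qquad Z_0=\{|v|<1\},\qquad Z_+=\{v>2\}.
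$$
We fix smooth non-zero functions $b_1(v),b_2(v)\geq0$, supported in $(-2,-1)$ and in $(1,2)$ respectively.

\begin{definition}
A train is of type $n$ if the only modes which occur are:
\begin{itemize}
\item in $\{v<1\}$, modes $(j,3l)$ with $|j|+|l|\leq n$;
\item in $\{v>-1\}$, modes $(j,l)$ with $|j|+|l|\leq n$;
\item in the three zones, modes $(j,0)$.
\end{itemize}
An admissible family is a pair of real polynomials in a second parameter $\mu$,
$$
g_{\eps,\mu}=\sum_{n=0}^4\mu^ng_n,\qquad q_{\eps,\mu}=\sum_{n=0}^4\mu^nq_n,
$$
where $g_0=\eta+O(\eps^2)$, $q_0=O(\eps^2)$, and $g_n$, $q_n$ are trains of type $n$ on $\R^4$.
\end{definition}

Derivatives preserve the type, and types add up in products. The operator $P=\cS$ or $\cM$ of an admissible family therefore has a Taylor expansion
\begin{equation}\label{taylor}
P=\sum_{n=0}^4\mu^nP_n+\mu^5P_{\rm rem},
\end{equation}
where $P_0$ is as in lemma \ref{onemode} and the coefficients of $P_n$ are trains of type $n$. Given $m$ and a compact set, there is a constant $C$ such that the coefficients of $P_{\rm rem}$ are bounded by $\eps^{-C}$ in $C^m$ when $|\mu|\leq\eps^C$ and $\eps$ is small. The divergence has an expansion of the same kind.

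\subsection{Propagation of beams}

A \emph{formal solution} is a polynomial $\phi=\sum_{n\leq4}\mu^n\phi_n$, taken modulo $\mu^5$, whose coefficients are beams and satisfy
\begin{equation}\label{hierarchy}
P_0\phi_n\equiv-\sum_{i=1}^nP_i\phi_{n-i},\qquad 0\leq n\leq4.
\end{equation}
The phase of $e_{j,k}$ corresponds to $\zeta=j\,\ud u+k\,\ud v+\sqrt{24}\,\ud y$, and $\eta(\zeta,\zeta)=4jk-24$. It is null exactly for the eight \emph{resonant} modes
$$
r_k=(6/k,k),\qquad k\in\{\pm1,\pm2,\pm3,\pm6\}.
$$
For these modes $\zeta^\sharp=2j\,\ell_k$, where
\begin{equation}\label{directions}
\ell_k=\partial_v+\frac{k^2}{6}\partial_u-\frac{k}{\sqrt6}\partial_y,\qquad \eta(\ell_k+\ell_{k'},\ell_k+\ell_{k'})=\frac{(k-k')^2}{6}.
\end{equation}
The three modes which matter are $r_6=(1,6)$, $r_3=(2,3)$ and $r_2=(3,2)$.

Lemma \ref{onemode} and remark \ref{local}, applied to \eqref{hierarchy} by induction on $n$, give the following facts.
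\begin{itemize}
\item There is a unique formal solution with given resonant amplitudes on a hyperplane $\{v=v_0\}$, and it is unique in any slab around this hyperplane. These amplitudes will be called its data. Its support spreads from theirs with speed at most $\max|\ell_k|$.
\item In each of the three zones, the operators $P_n$ preserve the second index of a mode. The part $\phi^{[k]}$ of $\phi$ with second index $k$ is therefore a formal solution there. It vanishes unless $k$ divides $6$, and its support spreads only along $\ell_k$.
\item If, in such a zone, the mode $r_k$ does not occur in $\phi_n$ for $n<d$, then $\phi^{[k]}$ is divisible by $\mu^d$, and the coefficient of $\mu^d$ contains only the mode $r_k$.
\end{itemize}
We say that $\phi$ \emph{enters along} $\ell_k$ if $\phi=\phi^{[k]}$ in $Z_-$.

\begin{lemma}\label{selection}
Let $\phi$ be a formal solution.
\begin{enumerate}
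\item If $\phi$ enters along $\ell_2$, then $\phi^{[6]}\equiv0$ in $Z_+$.
\item If $\phi$ enters along $\ell_6$, then $\phi^{[2]}\equiv\mu^4a^\star e_{3,2}$ in $Z_+$, for some symbol $a^\star$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\phi$ enter along $\ell_k$. In $\{v<1\}$, only the modes $r_k+(j,3l)$ with $|j|+|l|\leq n$ occur in $\phi_n$. Indeed, by induction, any other mode has no source in \eqref{hierarchy}, and has zero data in $Z_-$ if it is resonant.

For $k=2$, the only other resonant mode of the form $r_k+(j,3l)$ is $r_{-1}=(-6,-1)$, for which $|j|+|l|=10$. For $k=6$, the others are $r_3$, $r_{-3}$ and $r_{-6}$, for which $|j|+|l|$ equals $2$, $6$ and $6$. Since $n\leq4$, we have in $Z_0$
$$
\phi=\phi^{[2]}\quad\text{in the first case},\qquad \phi=\phi^{[6]}+\phi^{[3]}\quad\text{in the second},
$$
with $\phi^{[3]}$ divisible by $\mu^2$.

Continue each of these parts as a formal solution in $\{v>-1\}$. If the part $\phi^{[k]}$ is divisible by $\mu^d$, the same induction shows that the $n$-th coefficient of its continuation contains only modes $r_k+(j,l)$ with $|j|+|l|\leq n-d$. Now $r_2-r_6=(2,-4)$, so that neither of these two modes produces the other for $n\leq4$. On the other hand $r_2-r_3=(1,-1)$, so that $\phi^{[3]}$ can produce $r_2$ only for $n=4$.
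\end{proof}

\begin{definition}
A probe is a formal solution $\phi$ which enters along $\ell_6$ and whose data on $\{v=-3\}$ are supported in the unit ball of this hyperplane. Its companion $\phi^\star$ is the formal solution entering along $\ell_2$ such that $\phi^\star_0\equiv a^\star e_{3,2}$ in $Z_+$, and such that $\phi_1^\star,\dots,\phi_4^\star$ have zero data on $\{v=-3\}$.
\end{definition}

The companion exists because $a^\star e_{3,2}$ is annihilated by $P_0$ in $Z_+$, and so extends to $\R^4$ by lemma \ref{onemode}. Lemma \ref{selection} now reads
\begin{equation}\label{missing}
(\phi^\star)^{[6]}\equiv0,\qquad(\phi-\mu^4\phi^\star)^{[2]}\equiv0\qquad\text{in }Z_+,\text{ modulo }\mu^5.
\end{equation}

We can now fix the geometry. In $\{|v|\leq3\}$, all probes and companions are supported in one compact set. Hence there is a radius $R$ such that, in $Z_\pm$, their parts of index $k$ are supported in the interior of the tube
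$$
\cT_k=\{x:\ |x-v\ell_k|\leq R\}.
$$
Let $\cT_k^\pm=\cT_k\cap\{T\leq\pm v\leq T+1\}$. A vector from $\cT_k^-$ to $\cT_{k'}^+$ differs from $T(\ell_k+\ell_{k'})$ by a vector bounded independently of $T$. By \eqref{directions}, we can choose $T>3$ so large that
\begin{equation}\label{timelike}
\text{for }k\neq k',\text{ every segment from }\cT_k^-\text{ to }\cT_{k'}^+\text{ is timelike for }\eta,
\end{equation}
and that $\cT_2^-\cap\cT_6^-=\emptyset$. Finally, let $B$ be an open ball centered at the origin which contains the part $\{|v|\leq T+1\}$ of all these supports and tubes.

\begin{remark}
$R$, $T$ and $B$ do not depend on the admissible family. It is enough to give a family near $\overline B$, since $g_{\eps,\mu}-\eta$ and $q_{\eps,\mu}$ can be multiplied by a cut-off function.
\end{remark}

\subsection{The doubly scattered beam}

The two transitions $r_6\to r_3$ and $r_3\to r_2$ are both written $(J,K)\to(J+1,K+k)$, with
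\begin{equation}\label{transitions}
(J,K,k,b)=(1,6,-3,b_1)\qquad\text{and}\qquad(J,K,k,b)=(2,3,-1,b_2).
\end{equation}

\begin{definition}
The scalar operator of an admissible family is coupling if there are constants $\alpha$ and $\sigma$, with $\sigma\neq\alpha^2$, such that the following holds in $B$, for both transitions and every $a=O(1)$:
\begin{itemize}
\item the modes $(1,0)$ and $(0,k)$ of $P_1$, applied to a single mode of a beam with amplitude $a$, produce the amplitudes $24\eps^{-2}(\alpha a+O(\eps))$ and $24\eps^{-2}(\alpha ba+O(\eps))$ respectively;
\item the mode $(1,k)$ of $P_2$, applied to $ae_{J,K}$, produces the amplitude $24\eps^{-2}(\sigma ba+O(\eps))$.
\end{itemize}
When $P=\cM$, the word refers to the scalar operator $\square_g$ of the family.
\end{definition}

Let $\chi_\pm(v)$ be smooth real functions equal to $1$ for $\pm v\leq T$ and to $0$ for $\pm v\geq T+1$. We set
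$$
W_0(\psi,\phi)=\langle\overline\psi,[P_0,\chi_-^2]\phi\rangle,
$$
the pairing being that of $g_0$.

\begin{lemma}\label{nonzero}
Let $P=\cS$ or $\cM$ be coupling. There are probes $\psi$ and $\phi$ such that $|W_0(\psi_0^\star,\phi_0^\star)|\geq1$ for small $\eps$.
\end{lemma}
\begin{proof}
We begin with the scalar case. Let $\phi$ be any probe with $\phi_0=(a+O(\eps))e_{1,6}$, where $a\geq0$ is independent of $\eps$, constant along $\ell_6$ and not identically zero. Consider the first transition. Since $JK=(J+1)(K+k)=6$, the operator $P_0$ acts on the modes $(J+1,K)$ and $(J,K+k)$, at leading order, by the factors
$$
-\frac{24\eps^{-2}}{J}\qquad\text{and}\qquad\frac{24\eps^{-2}}{J+1}.
$$
Their amplitudes in $\phi_1$ are therefore $J\alpha a+O(\eps)$ and $-(J+1)\alpha ba+O(\eps)$. They are the only modes of $\phi_1$ which $P_1$ can send to $(J+1,K+k)$. The amplitude of the latter mode in $P_1\phi_1+P_2\phi_0$ is thus
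$$
24\eps^{-2}\big((J\alpha^2-(J+1)\alpha^2+\sigma)ba+O(\eps)\big).
$$
By lemma \ref{onemode}, its amplitude $a'$ in $\phi_2$, which vanishes before the layer, satisfies
$$
\ell_{K+k}\,a'=\frac{6i(\sigma-\alpha^2)}{(J+1)\,\eps}\big(ba+O(\eps)\big).
$$
Beyond the layer, $\eps a'$ is then, up to $O(\eps)$, a non-zero constant times the integral of $ba$ along $\ell_{K+k}$. This integral is again non-negative and not identically zero.

The same calculation applies to the second transition and to the coefficients of $\mu^2$, $\mu^3$, $\mu^4$ in the continuation of $\phi^{[3]}$. By the proof of lemma \ref{selection}, nothing else contributes to $a^\star$. We obtain $\phi_0^\star=\eps^{-2}(a''+O(\eps))e_{3,2}$, where $a''$ is constant along $\ell_2$ and not identically zero. As $[\square,\chi_-^2]=4(\chi_-^2)'\partial_u$,
\begin{equation}\label{size}
W_0(\phi_0^\star,\phi_0^\star)=6i\eps^{-5}\Big(\int_{v=0}|a''|^2\,\ud u\,\ud y\,\ud z+O(\eps)\Big).
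\end{equation}
We may thus take $\psi=\phi$.

For $P=\cM$, let $\psi$ be the probe whose only non-zero datum is the amplitude $i\eps a\,\ud y/\sqrt{24}$ of $r_6$ in $\psi_0$. The divergence and $\ud$ map formal solutions to formal solutions and preserve the second index in the three zones. Hence $\varphi=\dv\psi$ is a probe for $\square_g$, with $\varphi_0=(a+O(\eps))e_{1,6}$, and $\phi=\ud\varphi$ is a probe for $\cM$. Moreover
$$
\phi_0^\star\equiv\ud\varphi_0^\star,\qquad\dv_{g_0}\psi_0^\star\equiv\varphi_0^\star.
$$
Indeed, this holds in $Z_+$, as one sees on the coefficient of $\mu^4$ in the parts of index $2$, and then everywhere by uniqueness. The proof of lemma \ref{flux}, with $D=\ud$ and $D^*=-\dv$, remains valid up to negligible terms. It gives $W_0(\psi_0^\star,\phi_0^\star)\equiv-W_0(\varphi_0^\star,\varphi_0^\star)$, and we apply \eqref{size} to $\varphi$.
\end{proof}

\subsection{Incompatibility with the support condition}

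\begin{proposition}\label{obstruction}
Consider an admissible family for which $P=\cS$ or $\cM$ is coupling, and let $m$, $s$ be given. The following holds for every large enough $N$, with $\mu=\eps^N$, and then for all small enough $\eps$. If $g'$, $q'$ are smooth on $B$ and
\begin{equation}\label{near}
\|g'-g_{\eps,\mu}\|_{C^{m+2}(B)}\leq\mu^5\eps^{-s},\qquad q'=q_{\eps,\mu},
\end{equation}
the corresponding operator $P'$ has no kernel of size $(m,\eps^{-s})$ on $B$.
\end{proposition}
\begin{proof}
Let $\psi$, $\phi$ be given by lemma \ref{nonzero}. We regard $\psi$, $\phi$, $\psi^\star$, $\phi^\star$ as actual sections, polynomial of degree four in $\mu$. Their amplitudes are chosen once and for all. After negligible changes, the properties of support stated above, and the relations \eqref{missing}, hold exactly for $|v|\geq T$, and the supports meet $\{|v|\leq T+1\}$ in a compact subset of $B$.

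The letter $C$ denotes constants which depend on these choices and on $m$ and $s$, \emph{but not on $N$}. We write $\approx$ for an equality up to an error at most $\mu^5\eps^{-C}$ for small $\eps$, measured in $C^m(B)$ for sections. A negligible term is smaller than $\mu^5=\eps^{5N}$ once $\eps$ is small. By \eqref{taylor}, \eqref{hierarchy} and \eqref{near}, each of the four sections $w$ therefore satisfies
$$
\|w\|_{C^{m+2}(B)}\leq\eps^{-C},\qquad P'w\approx0.
$$
Let $\chi=\chi_-\chi_+$ and $f_w^\pm=[P',\chi_\pm]w$. Then $\chi w$ has compact support in $B$ and
$$
P'(\chi w)\approx f_w^-+f_w^+.
$$
The part $w^{[k]}$ contributes to $f_w^\pm$ a term supported in $\cT_k^\pm$.

Assume that $G$ is a kernel of size $(m,\eps^{-s})$, and define three sesquilinear forms:
$$
X(w',w)=G\big(\overline{f^+_{w'}},f_w^-\big),\qquad Y(w',w)=G\big(\overline{f^-_{w'}},f_w^+\big),\qquad W(w',w)=\langle\overline{w'},[P',\chi_-^2]w\rangle.
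$$
The two Green identities give
$$
G\big(\overline{f^-_{w'}}+\overline{f^+_{w'}},f_w^-\big)\approx\langle\chi_-\overline{w'},f_w^-\rangle,\qquad G\big(\overline{f^-_{w'}},f_w^-+f_w^+\big)\approx\langle\overline{f^-_{w'}},\chi_-w\rangle.
$$
We subtract them. Since $[P',\chi_-]$ is skew-symmetric and $\chi_-[P',\chi_-]+[P',\chi_-]\chi_-=[P',\chi_-^2]$, we get
\begin{equation}\label{XYW}
X(w',w)-Y(w',w)\approx W(w',w).
\end{equation}

For large $N$, the metric $g'$ tends to $\eta$ uniformly on $B$, so that \eqref{timelike} holds for $g'$. Thus $G$ vanishes on sections supported in $\cT_k^-$ and $\cT_{k'}^+$, taken in either order, when $k\neq k'$. This is used twice.

First, $f_\psi^-$ and $f_\phi^-$ are supported in $\cT_6^-$, and by \eqref{missing} the companions have no outgoing part of index $6$. Hence $Y(\psi,\phi^\star)=X(\psi^\star,\phi)=0$. We also have $W(\psi,\phi^\star)=W(\psi^\star,\phi)=0$, because $\cT_2^-$ and $\cT_6^-$ are disjoint. By \eqref{XYW},
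\begin{equation}\label{first}
X(\psi,\phi^\star)\approx0,\qquad Y(\psi^\star,\phi)\approx0.
\end{equation}
Secondly, $f^-_{\psi^\star}$ and $f^-_{\phi^\star}$ are supported in $\cT_2^-$, so that the second relation in \eqref{missing} gives
\begin{equation}\label{second}
X(\psi-\mu^4\psi^\star,\phi^\star)\approx0,\qquad Y(\psi^\star,\phi-\mu^4\phi^\star)\approx0.
\end{equation}
It follows from \eqref{first} and \eqref{second} that $\mu^4X(\psi^\star,\phi^\star)\approx0$ and $\mu^4Y(\psi^\star,\phi^\star)\approx0$. Using \eqref{XYW} again, we find $|W(\psi^\star,\phi^\star)|\leq\mu\eps^{-C}$. This number differs from $W_0(\psi_0^\star,\phi_0^\star)$ by at most $\mu\eps^{-C}$, so that
$$
1\leq|W_0(\psi_0^\star,\phi_0^\star)|\leq2\eps^{N-C}.
$$
For $N>C$ and small $\eps$, this is impossible.
\end{proof}

\subsection{Generic metrics and potentials}

We fix a countable atlas of $M$. Let $p_0$ be a point of one of its charts, and $A$ a linear map such that $A^*g(p_0)=\eta$. The \emph{blow-up} at $p_0$ of a pair $(g',q')$ is
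$$
\big(\eps^{-4}\Phi^*g',\ \eps^4\Phi^*q'\big),\qquad\text{where }\Phi(x)=p_0+\eps^2Ax.
$$
The blow-up of $(g,q)$ itself can serve as the term $(g_0,q_0)$ of an admissible family.

\begin{proposition}\label{baire}
Let $\mathcal X$ be a Baire space of smooth pairs $(g,q)$, and $P=\cS$ or $\cM$. Assume that, for each $(g,q)\in\mathcal X$ and each point $p_0$ of a chart, there are a map $A$ and a coupling admissible family with the following property. For every $m$ there is $s$ such that, for large $N$, $\mu=\eps^N$ and small $\eps$, the space $\mathcal X$ contains a pair at distance at most $\eps$ from $(g,q)$ in $C^m$ whose blow-up satisfies \eqref{near}.

Then, for a residual set of elements of $\mathcal X$, the operator $P$ has no Detweiler--Whiting kernel on any open set.
\end{proposition}
\begin{proof}
Let $O$ run over a countable basis of relatively compact coordinate balls. If a kernel exists on some open set, the pair belongs to one of the sets $\mathcal F_{O,m}$, which are closed by lemma \ref{closed}. It remains to see that they have empty interior in $\mathcal X$.

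Suppose that $\mathcal F_{O,m}$ contains a neighborhood of $(g,q)$. After increasing $m$, it contains all the elements of $\mathcal X$ which are close enough to $(g,q)$ in $C^m$. Take $p_0\in O$ and the pair given by the hypothesis. The blow-up preserves segments, multiplies the operator and the pairing by powers of $\eps$, and changes $C^m$ norms by at most a power of $\eps$. It turns the kernel of size $(m,m)$ on $O$ into a kernel of size $(m,\eps^{-s'})$ on $B$, where $s'$ depends only on $m$. This contradicts proposition \ref{obstruction}, applied with $\max(s,s')$.
\end{proof}

\begin{theorem}\label{thmmetric}
Let $M$ be a smooth manifold of dimension four and let $\kappa\in\R$.
\begin{enumerate}
\item Let $q$ be fixed. For a residual set of smooth Lorentzian metrics on $M$, neither $\cS$ nor $\cM$ has a Detweiler--Whiting kernel on any open set.
\item Let $g$ be any smooth Lorentzian metric. For a residual set of smooth real potentials $q$, the operator $\cS$ has no Detweiler--Whiting kernel on any open set.
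\end{enumerate}
\end{theorem}
\begin{proof}
Both spaces are $G_\delta$ subsets of Fréchet spaces, and so are Baire spaces. Let $(g_0,q_0)$ be the blow-up of $(g,q)$ at a point, and consider the train of type $2$
$$
w=2\operatorname{Re}\big(b_1E_{1,-3}+b_2E_{1,-1}\big).
$$
For potentials, we take $q_2=24\eps^{-2}w$ and no other term. This family is coupling, with $\alpha=0$ and $\sigma=1$.

For metrics, we take $g_2=w\pi$ and no other term. Then $P_1=0$, and $P_2$ is the variation of $\cS$ in the direction $h=w\pi$:
\begin{equation}\label{variation}
-h^{ab}\nabla_a\nabla_b-(\beta h)^a\nabla_a+\kappa\big(\nabla^a\nabla^bh_{ab}-\square_{g_0}\tr h-R^{ab}h_{ab}\big).
\end{equation}
For the flat metric, $h$ is trace free and divergence free, and \eqref{variation} reduces to $-w(\partial_y^2-\partial_z^2)$. Replacing $\eta$ by $g_0$ changes the amplitudes of $P_2(ae_{j,k})$ by $O(1)$ only. We find again $\alpha=0$ and $\sigma=1$, whatever $\kappa$ and $q$ are; this covers $\square_g$, and so $\cM$.

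In both cases, we multiply the added term by a cut-off function equal to one near $\overline B$ and carry it back to $M$. The perturbation of $(g,q)$ obtained in this way is supported near $p_0$, and its $C^m$ norm is at most $\mu^2\eps^{-C}$, with $C$ depending on $m$. Proposition \ref{baire} applies.
\end{proof}

\section{Generalization to vacuum space-times}

The perturbations used so far violate the Einstein equations. In this section they are replaced by gravitational waves.

Let $\Sigma$ be a closed connected three-manifold and $M=[0,1]\times\Sigma$. We denote by $\cV$ the set of smooth Ricci flat Lorentzian metrics on $M$ for which the slices $\{t\}\times\Sigma$ are spacelike and which have no non-zero Killing field. The last condition is open: a Killing field is determined by its one-jet at a point through a linear differential equation, so that normalized Killing fields of a convergent sequence of metrics have a convergent subsequence. Thus $\cV$ is locally closed in a Fréchet space, and is a Baire space.

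\begin{remark}\label{milne}
If $(\Sigma,\gamma)$ is hyperbolic, the flat metric $\ud t^2-(1+t)^2\gamma$ belongs to $\cV$. Indeed, no non-zero Killing field of Minkowski space is invariant under a cocompact lattice of the Lorentz group.
\end{remark}

\subsection{Consequences of the absence of Killing fields}

Let $g\in\cV$ and let $\Sigma_0$ be a slice, with unit normal $\nu$. Since $\beta\cL=\cM\beta$, the operator $\beta$ maps solutions of $\cL h=0$ to solutions of $\cM\omega=0$. After second normal derivatives are eliminated with the equation, it induces a differential operator on Cauchy data:
$$
\beta_0:(h,\nabla_\nu h)|_{\Sigma_0}\longmapsto(\beta h,\nabla_\nu\beta h)|_{\Sigma_0}.
$$

\begin{lemma}\label{rightinverse}
The operator $\beta_0$ has a pseudodifferential right inverse $\Psi$.
\end{lemma}
\begin{proof}
Up to a factor $i$, the symbol of $\beta$ at a covector $\zeta\neq0$ is
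\begin{equation}\label{symbol}
\tau_\zeta:\ h\longmapsto\big(h-\tfrac12(\tr h)g\big)(\zeta^\sharp,\cdot),
\end{equation}
which is onto. We give normal derivatives the weight of one derivative. Above a non-zero covector of $\Sigma_0$ lie two null covectors $\zeta_\pm$, and in the corresponding splitting of Cauchy data the principal symbol of $\beta_0$ is $i\tau_{\zeta_+}\oplus i\tau_{\zeta_-}$. It is onto, so that $\beta_0$ has closed range and a smooth cokernel.

By Green's formula, the flux of lemma \ref{flux}, for a function $\theta(t)$ going from $0$ to $1$, is the usual non-degenerate pairing of Cauchy data. An element of the cokernel is therefore represented by a solution of $\cM\omega=0$ whose flux with $\beta h$ vanishes whenever $\cL h=0$. By lemma \ref{flux}, the solution $\beta^*\omega$ of $\cL$ has zero flux with all such $h$, so that $\beta^*\omega=0$. But $-\beta^*\omega$ is the trace reversal of $\nabla_{(a}\omega_{b)}$. Hence $\omega$ is a Killing field and vanishes.

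So $\beta_0$ is onto. Composing it with powers of an invertible elliptic operator, we reduce it to an operator $D$ of order zero. Then $DD^*$ is elliptic and invertible, and $D^*(DD^*)^{-1}$ provides $\Psi$.
\end{proof}

The next lemma combines two classical results on the Einstein equations.

\begin{lemma}\label{stability}
Let $g\in\cV$ and let $m$ be an integer. There are $m'$, $c>0$ and $C$ such that, for every smooth metric $\tilde g$ with $\|\tilde g-g\|_{C^{m'}}\leq c$, there is $g'\in\cV$ with
$$
\|g'-\tilde g\|_{C^m}\leq C\|\Ric(\tilde g)\|_{C^{m'}}.
$$
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the constraint map on $\{0\}\times\Sigma$. Its linearization at the data of $g$ has a surjective symbol, and its cokernel is isomorphic to the space of Killing fields of $g$ (\cite{Mon,FMM}). It has therefore a pseudodifferential right inverse $\Psi'$. If $\tilde d$ denotes the data of $\tilde g$, the Gauss--Codazzi equations bound $\mathcal C(\tilde d)$ by $\Ric(\tilde g)$. The implicit function theorem, in a Sobolev space of high order, solves $\mathcal C(\tilde d+\Psi'f)=0$ with $f$ bounded by a multiple of $\mathcal C(\tilde d)$. The linearization in $f$ being close to the identity, differentiation of this equation shows that $f$ is smooth.

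We evolve the corrected data in the wave gauge relative to $\tilde g$; the constraints ensure that the gauge condition propagates (\cite{CB}, chapter VI). The difference $g'-\tilde g$ solves a quasilinear wave system whose source and data are bounded by a multiple of $\|\Ric(\tilde g)\|_{C^{m'}}$. If $m'$ is large and $c$ is small, the energy estimates give a smooth solution on the whole of $M$ with the stated bound. It lies in $\cV$, because the remaining conditions are open.
\end{proof}

\subsection{Construction of crossing gravitational waves}

Let $g\in\cV$, let $p_0$ be an interior point and $\Sigma_0$ the slice through $p_0$. We use product charts, and choose $A$ so that $\Sigma_0$ becomes $\{u+v=0\}$ in the coordinates $x$ of the blow-up. We work with the metric $g_0=\eps^{-4}g$ on $M$. Its operators $\cL$, $\cM$, $\beta$ are those of $g$ multiplied by $\eps^4$.

The ball $\{|x|<r\}$ is denoted by $B_r$; symbols and trains always refer to the coordinates $x$. A tensor field on $M$ depending on $\eps$ is \emph{moderate} if each of its $C^m(M)$ norms, taken in a fixed finite atlas, is bounded by some power of $1/\eps$. We now set
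$$
w=2\operatorname{Re}\big(E_{1,0}+b_1E_{0,-3}+b_2E_{0,-1}\big).
$$

\begin{lemma}\label{linear}
For every $r$ there is $r'$ with the following property. Let $S$ be a real moderate symmetric tensor with $\beta S=0$, which is a train of type $n$ in $B_{r'}$. Then there is a real moderate solution on $M$ of
$$
\cL h=S,\qquad\beta h=0,
$$
which is a train of type $n$ in $B_r$. For $S=0$ and $n=1$, it can be chosen so that its modes other than $(0,0)$ have the amplitudes of $w\pi$, up to $O(\eps)$.
\end{lemma}
\begin{proof}
The ball will be shrunk a finite number of times by fixed factors. We take real parts at the end.

\emph{Oscillating modes.} Let $fE_{j,k}$ be a mode of $S$ with $(j,k)\neq(0,0)$. By lemma \ref{indep}, $\beta(fE_{j,k})\equiv0$. We solve $\cL(aE_{j,k})\equiv fE_{j,k}$ by lemma \ref{onemode}, with $\zeta=j\,\ud u+k\,\ud v$. If $jk\neq0$, the solution is local. If $k=0$ it is transported along $\partial_v$, with zero data on $\{v=0\}$; if $j=0$ it is transported along $\partial_u$, with zero data on $\{u=0\}$. The type is preserved, because the conditions which define it depend only on $v$, and are independent of $v$ for the modes $(j,0)$.

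Write $\beta(aE_{j,k})=cE_{j,k}$, so that $\cM(cE_{j,k})\equiv0$. If $jk\neq0$, then $c\equiv0$ by uniqueness. Otherwise, suppose that $c=O(\eps^s)$. Let $\tau'$ be a constant right inverse of the map \eqref{symbol} for the flat metric. We subtract from $a$ the amplitude of the homogeneous solution with data $-i\eps\tau'c$. Both $c$ and this amplitude are constant along $\zeta^\sharp$ at leading order, so the new $c$ is $O(\eps^{s+1})$. By iteration and asymptotic summation we achieve $c\equiv0$, without changing the type. Let $h'$ be the sum of the modes so obtained.

For the last statement of the lemma, we start from the amplitudes of $w\pi$ instead of zero data. They are constant along the relevant directions and $\tau_\zeta\pi=0$, so that all corrections are $O(\eps)$.

\emph{Exact solution.} Let $h''$ solve $\cL h''=S$ on $M$, its Cauchy data on $\Sigma_0$ being those of $h'$ multiplied by a cut-off function equal to one on $B_{r'/2}$. By the energy estimates on $M$, it is moderate. Near the origin, $h''-h'$ has zero data and $\cL(h''-h')$ is a symbol. The local energy estimates in the coordinates $x$ are uniform in $\eps$, and show that $h''-h'$ is a symbol in a smaller ball.

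\emph{Gauge condition.} The one-form $\omega=\beta h''$ is moderate, solves $\cM\omega=\beta S=0$, and is a symbol in that ball. Let $F$ be its Cauchy data, and let $h'''$ be the solution of $\cL h'''=0$ with data $\Psi F$. It is moderate, and $\beta h'''=\omega$ by uniqueness in the Cauchy problem.

We claim that $\Psi F$ is a symbol in a smaller ball. In a fixed chart of $\Sigma_0$, this means that its derivatives of order $l$ are $O(\eps^{-C-2l})$ there, with $C$ independent of $l$. Split $F$ by a cut-off function of $x$. The inner part satisfies such bounds on the whole of $\Sigma_0$, and so does its image, since $\Psi$ has finite order. The outer part is bounded by a power of $1/\eps$, and its support is at distance at least a constant times $\eps^2$ from the smaller ball. Its image satisfies the same bounds, because the derivatives of order $l$ of the kernel of $\Psi$ are $O(\mathrm{dist}^{-C-l})$. This proves the claim.

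By the local energy estimates, $h'''$ is a symbol in a smaller ball, and $h=h''-h'''$ has all the required properties.
\end{proof}

\begin{proposition}\label{waves}
There are real moderate tensors $g_1,\dots,g_4$ on $M$ such that:
\begin{enumerate}
\item the Taylor expansion in $\mu$ of the Ricci tensor of $g_{\eps,\mu}=\sum_{n\leq4}\mu^ng_n$ vanishes up to order four;
\item near $\overline B$, the family $g_{\eps,\mu}$ is admissible, and its operator $\square_g$ is coupling with $\alpha=1$ and $\sigma=\frac12$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $g_1$ be given by the last statement of lemma \ref{linear}. Assume that $g_1,\dots,g_{n-1}$ are constructed, and that
$$
2\Ric\Big(\sum_{i<n}\mu^ig_i\Big)=\mu^nS_n+\text{higher powers of }\mu.
$$
The tensor $S_n$ is moderate, it is a train of type $n$ near the origin, and $\beta S_n=0$ by the contracted Bianchi identity. The variation of $2\Ric$ in a direction $h$ is $-\cL h+2\nabla_{(a}(\beta h)_{b)}$. We can therefore take for $g_n$ the solution given by lemma \ref{linear} for $S=S_n$. If the first radius is large enough, the last ball still contains $\overline B$.

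It remains to compute $\alpha$ and $\sigma$. As in the proof of theorem \ref{thmmetric}, the oscillating modes of $P_1$ are at leading order those of $-w(\partial_y^2-\partial_z^2)$, so that $\alpha=1$.

Consider one of the transitions \eqref{transitions}. In an expression quadratic in $g_1$, the mode $(1,k)$ comes only from the product of the modes $(1,0)$ and $(0,k)$. The leading term is obtained when all derivatives fall on the exponentials and $g_0$ is replaced by $\eta$. Up to the factor $b$, we may thus calculate with $g_1=w\pi$ and $w=E_{1,0}+E_{0,k}$.

For a metric $\ud u\,\ud v-e^{2f_1}\ud y^2-e^{2f_2}\ud z^2$, with $f_i=f_i(u,v)$, the Ricci tensor is given, for $a,b\in\{u,v\}$, by
$$
R_{ab}=-\sum_i\big(\partial_a\partial_bf_i+\partial_af_i\,\partial_bf_i\big),\qquad R_{yy}=e^{2f_1}\big(\square f_1+\eta(\ud f_1,\ud f_1+\ud f_2)\big),
$$
and similarly for $R_{zz}$. For $\eta+\mu w\pi$, we have $f_{1,2}=\frac12\log(1\mp\mu w)$. Since $\partial_u\partial_vw=0$, the coefficient of $\mu^2$ has the components
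$$
w\,\partial_a\partial_bw+\tfrac12\partial_aw\,\partial_bw\quad\text{for }a,b\in\{u,v\},\qquad-2\,\partial_uw\,\partial_vw\quad\text{for }yy\text{ and }zz.
$$
The tensor $S_2$ is twice this coefficient, and $\square E_{1,k}=-4k\eps^{-2}E_{1,k}$. By lemma \ref{onemode}, the mode $(1,k)$ of $g_2$ has the leading amplitude $c$ whose non-zero components are
$$
c_{uu}=\frac1{2k},\qquad c_{uv}=\frac14,\qquad c_{vv}=\frac k2,\qquad c_{yy}=c_{zz}=-1.
$$
We expand the wave operator of $\eta+\mu w\pi$, and add the variation \eqref{variation} in the direction $g_2$, with $\kappa=0$ and $\beta g_2=0$. This gives
$$
P_2=-w^2(\partial_y^2+\partial_z^2)-w\,\partial^aw\,\partial_a-g_2^{ab}\partial_a\partial_b.
$$
The phase of $e_{J,K}$ has $\zeta^\sharp=2K\partial_u+2J\partial_v-\sqrt{24}\,\partial_y$. The mode $(1,k)$ of $P_2$ therefore acts on $e_{J,K}$ by $\eps^{-2}$ times
$$
48+2(K+kJ)+\Big(\frac{2K^2}{k}+2JK+2kJ^2-24\Big).
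$$
For $(J,K,k)=(1,6,-3)$ this is $48+6-42=12$, and for $(2,3,-1)$ it is $48+2-38=12$. Hence $\sigma=\frac12$.
\end{proof}

\subsection{Non-existence in vacuum}

\begin{theorem}\label{thmvacuum}
Let $q$ be a smooth real function on $M$. For a residual set of metrics $g\in\cV$, none of the operators $\square_g+q$, $\cM$ and $\cL$ has a Detweiler--Whiting kernel on any open subset of the interior of $M$.
\end{theorem}
\begin{remark}
By remark \ref{milne}, there are in particular such vacuum metrics on any ball of $\R^4$, arbitrarily close to the Minkowski metric in the $C^\infty$ topology.
\end{remark}
\begin{proof}
We check the hypothesis of proposition \ref{baire}. Let $g\in\cV$ and $p_0$ be given, and take the family of proposition \ref{waves}. The potential contributes only to $P_0$, so the family is coupling for $\square_g+q$ and for $\cM$. Set $\tilde g=\eps^4g_{\eps,\mu}$. Since the $g_n$ are moderate, for each $m'$ there is $C$ such that
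$$
\|\tilde g-g\|_{C^{m'}}\leq\mu\eps^{-C},\qquad\|\Ric(\tilde g)\|_{C^{m'}}\leq\mu^5\eps^{-C}
$$
for $\mu=\eps^N$, with $N$ large and $\eps$ small. Given $m$, lemma \ref{stability}, applied with $m+2$, provides $g'\in\cV$ whose blow-up satisfies \eqref{near} with some $s$ independent of $N$. For large $N$, it is at distance at most $\eps$ from $g$ in $C^m$. This proves the theorem for $\square_g+q$, in particular for $\square_g$, and for $\cM$.

For a Ricci flat metric and scalar functions $f$, $h$, we have $\cL(fg)=(\square_gf)g$ and $\langle hg,fg\rangle=4\langle h,f\rangle$. If $G$ is a Detweiler--Whiting kernel for $\cL$, then $(h,f)\mapsto\frac14G(hg,fg)$ is one for $\square_g$. The result for $\cL$ follows, and we intersect the residual sets.
\end{proof}

\bigskip
\noindent\textbf{Concluding remarks}
\begin{enumerate}
\item Coefficients which are analytic near some point are dense in the $C^\infty$ topology. For $\square_g$ and for $\cM$, the smooth metrics which have a Detweiler--Whiting kernel on some open set thus form a set which is dense, but meagre.
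\item The theorems do not affect analytic backgrounds such as the Kerr metric, nor the local expansions of the singular field used for point particles, which involve only finitely many derivatives of $V$ on the diagonal. They concern the arguments which need an exact Green function. On a general smooth background one of the axioms has to be relaxed, for instance by allowing a smooth error in the Green equation, as in \cite{HFT,HTF}.
\item Compactness of $\Sigma$ and the absence of Killing fields serve to turn local oscillating solutions into global ones. We have not treated genericity among asymptotically flat vacuum metrics, nor classes of regularity between $C^\infty$ and analytic.
\end{enumerate}

\end{document}
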